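\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,bm,mathtools,hyperref}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{remx}[subsubsection]{Remark}
\newtheorem{exex}[subsubsection]{Example}
\newenvironment{rema}{\begin{remx}}{\hfill$\diamondsuit$\end{remx}}
\newenvironment{exem}{\begin{exex}}{\hfill$\diamondsuit$\end{exex}}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\bA}{\mathbf A}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tor}{Tor}

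\begin{document}

\title[Spectra of quantum de Rham spaces]{Primitive spectra of wild genus-zero quantum de Rham spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open part of a genus-zero wild de Rham space is a Hamiltonian reduction of coadjoint orbits of truncated-current Lie algebras. Chaffe--Rembado--Yamakawa quantized it formally when the wild Euler characteristic is negative. We give Planck's constant a numerical value, and classify the prime ideals and the finite-dimensional simple modules of the resulting algebra. This is done for every simple structure group, and for nonresonant untwisted semisimple poles of any order, generic or not. The primes are indexed by parabolic Fuchs relations, and their Goldie ranks are values of Kostant partition functions. Apart from an explicit hypergeometric family, the finite-dimensional simple modules are spaces of irregular conformal blocks.

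The proof has two parts: (i) a duality argument, showing that a simple equivariant $\mc D$-module with finite multiplicities is a direct image from a single hypertoric chart; and (ii) a description of all the charts which serve for a given module.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, main results, layout}

\subsection{Main aim}

We study the representations of the algebras which quantize the moduli spaces $\mc M^*_{\mathrm{dR}}$ of meromorphic connections on the trivial $G$-bundle over $\mb CP^1$.

\subsubsection{}

Chaffe--Rembado--Yamakawa~\cite{CRY} construct a deformation quantization of $\mc M^*_{\mathrm{dR}}$, with a view to relating it with conformal blocks. A formal quantization of a positive-dimensional symplectic manifold has no nonzero modules which are free of finite rank. So this relation is best sought at numerical values of $\hbar$, where one finds a Noetherian algebra $\bA$. We will:
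\begin{enumerate}
\item list the prime ideals of $\bA$, and the inclusions among them;
\item compute the ring of fractions of every prime quotient;
\item classify the finite-dimensional simple $\bA$-modules, and compare them with conformal blocks;
\item and decide when $\bA$ is simple, and when the quantum reduction loses no equivariant modules.
\end{enumerate}

\subsection{Background/motivation}

Let $G$ be a simple complex group, w.l.o.g.\ of adjoint type, with maximal torus $T$ and Weyl group $W$. Write $\Delta \sse \Phi^+ \sse \Phi$ for the simple roots, the positive roots, and all roots.

\subsubsection{}\label{sec:data}

Let $\bm a \sse \mb CP^1$ be a finite set of poles. Each $a \in \bm a$ carries a truncated-current Lie algebra $\mf g_{s_a} = \mf g[\varpi]/\varpi^{s_a}\mf g[\varpi]$ and an untwisted semisimple normal form $\mc A'_a \in \mf t_{s_a}^\vee$, extended by zero on the root spaces. It consists of a residue $\Lambda_a \in \mf t^\vee$ and an irregular part $q_a \in (\varpi \mf t_{s_a})^\vee$. Its \emph{pole order along} $\alpha \in \Phi$ is
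\[
o_a(\alpha) \coloneqq \min \bigl\{ k \geq 0 \bigm| \langle \mc A'_a, \alpha^\vee \varpi^j \rangle = 0 \text{ for all } j \geq k \bigr\}.
\]
After moving $\mc A'_a$ by $W$, all the Levi subsystems $\{ o_a \leq k \} \sse \Phi$ are standard, and we assume so. The integer $\nu_a \coloneqq \min_\Phi o_a$ is the number of maximal tori in the fission sequence at $a$.

Throughout we suppose that:
\begin{itemize}
\item[(H1)] $\langle \Lambda_a,\alpha^\vee \rangle \notin \mb Z$ whenever $o_a(\alpha) = 1$;
\item[(H2)] $\chi \coloneqq 2 - \sum_{\bm a} \nu_a$ is negative, and $\chi \leq -2$ if $G = \mathrm{PGL}_2(\mb C)$.
\end{itemize}
The former is nonresonance, in the coroot form used in~\cite[\S~4.2]{CRY}. The latter is the hypothesis of the main theorem of op.~cit., minus the rank-one cases where $\mc M^*_{\mathrm{dR}}$ has dimension zero.

\subsubsection{}

Let $M_a^+$ be the parabolic Verma module of highest weight $\mc A'_a$ (cf.~\cite{CFRW,CRY}). It is induced from the subalgebra spanned by the positive Borel currents and by the lines $\mf g_{-\alpha} \varpi^j$, for $\alpha \in \Phi^+$ and $j \geq o_a(\alpha)$. The \emph{quantum orbits} and the \emph{quantum de Rham algebra} are
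\[
\mc R_a \coloneqq U(\mf g_{s_a}) / \Ann M_a^+, \qquad
\mc R \coloneqq \bigotimes_{\bm a} \mc R_a, \qquad
\bA \coloneqq (\mc R / \mc R \mf g)^G,
\]
where $\mf g$ acts diagonally.

\begin{rema}
The $*$-product of~\cite{CFRW,CRY} comes, as in~\cite{AL}, from the inverse Shapovalov form of the Verma module of highest weight $c \mc A'_a$, expanded in $\hbar = c^{-1}$. Passing to $\mc R_a$ amounts to taking $c = 1$ instead of expanding. The other values of $\hbar$ are reached by rescaling the normal forms. No property of the $*$-product is used below.
\end{rema}

\subsubsection{}

Some cases of our questions have been studied. Certain Fuchsian examples in type $A$ are spherical symplectic reflection algebras~\cite{ELOR}, which include deformed Kleinian singularities~\cite{CH}. For quantized quiver varieties, finite-dimensional modules are counted in~\cite{BL} in finite and some affine types, and the ideals in the Gieseker case are found in~\cite{Lo}. Simplicity of quantum reductions at very generic parameters is the subject of~\cite{Ti}.

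The closest model for our statements is the work of Musson--Van den Bergh~\cite{MV} (cf.~\cite{MS}), who classify the primitive ideals of the reductions of Weyl algebras by \emph{tori}. Our task is to bring the nonabelian reduction $\bA$ within reach of their method.

On the side of conformal field theory, finite-dimensional spaces of irregular blocks and their flat connections are constructed in~\cite{JNS,FR}; cf.~\cite{Su} for irregular times, and~\cite{Na} for the quantum Painlev\'e equations. Thm.~\ref{thm:blocks} below says when such spaces, built on highest-weight modules, account for all the finite-dimensional simple modules.

\subsection{Main results}

Let $W_a \sse W$ be the Weyl group of $\{ o_a = 0 \}$. A \emph{marking} is a tuple $\bm w = (w_a) \in \prod_{\bm a} W/W_a$.

\subsubsection{}

Define a `wild' dot action, and then root multiplicities, by
\[
w \bullet \Lambda_a \coloneqq w\Lambda_a - \sum_{\alpha \in \Phi^+ \sm w\Phi^+} o_a(w^{-1}\alpha)\, \alpha,
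\qquad
m_{\bm w}(\alpha) \coloneqq \sum_{\bm a} o_a(w_a^{-1}\alpha) - 2 .
\]
Note that $m_{\bm w} \geq -\chi \geq 1$. The \emph{Fuchs numbers} $k_\alpha(\bm w) \in \mb C$ are the coordinates of
\[
\beta_{\bm w} \coloneqq 2\rho + \sum_{\bm a} w_a \bullet \Lambda_a = \sum_{\alpha \in \Delta} k_\alpha(\bm w)\, \alpha .
\]

Now consider a pair $\tau = (\Theta,[\bm w])$, with $\Theta \sse \Delta$ and $[\bm w] \in \prod_{\bm a} W_\Theta \backslash W / W_a$. For $\gamma \in \mf t^\vee$ let $\wp_\tau(\gamma)$ be the number of solutions, in integers $c_{\alpha,i} \geq 0$, of
\[
\gamma \equiv \sum_{\alpha \in \Phi^+ \sm \Phi_\Theta} \ \sum_{i=1}^{m_{\bm w}(\alpha)} c_{\alpha,i}\, \alpha \pmod{\mb C\Theta},
\]
and set
\[
r(\tau) \coloneqq \wp_\tau(\beta_{\bm w}), \qquad
n(\tau) \coloneqq \sum_{\alpha \in \Phi_\Theta^+} m_{\bm w}(\alpha) - |\Theta| .
\]
Call $\alpha \in \Theta$ \emph{rigid} if it is an isolated node of $\Theta$ and $m_{\bm w}(\alpha) = 1$. The group $W_\Theta$ permutes $\Phi_\Theta$ and $\Phi^+ \sm \Phi_\Theta$, and it acts trivially modulo $\mb C\Theta$. So these notions, as well as the numbers $k_\alpha(\bm w)$ for $\alpha \notin \Theta$, only depend on $\tau$.

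\begin{defi}\label{def:fuchs}
The pair $\tau$ is a \emph{type} if:
\begin{enumerate}
\item $k_\alpha(\bm w) \in \mb Z$ for $\alpha \in \Delta \sm \Theta$;
\item and $k_\alpha(\bm w') \notin \mb Z$ for every rigid $\alpha \in \Theta$ and every $\bm w' \in [\bm w]$.
\end{enumerate}
It is a \emph{Fuchs type} if moreover the integers in (1) are nonnegative; equivalently, if $r(\tau) \neq 0$. For two pairs, write $\tau' \preceq \tau$ if $\Theta' \sse \Theta$ and $[\bm w'] \sse [\bm w]$.
\end{defi}

Denote by $\mb D_n$ the skew field of fractions of the $n$-th Weyl algebra.

\begin{theo}[cf.~\S~\ref{sec:primes}]\label{thm:main}
There is a bijection $\tau \mapsto I_\tau$ from the Fuchs types to the prime ideals of $\bA$. Moreover:
\begin{enumerate}
\item $I_\tau \sse I_{\tau'}$ if and only if $\tau' \preceq \tau$;
\item every $I_\tau$ is primitive, and $\Frac(\bA/I_\tau) \simeq \Mat_{r(\tau)}(\mb D_{n(\tau)})$;
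\item and the type with $\Theta = \Delta$ yields the zero ideal.
\end{enumerate}
\end{theo}

In particular $\bA$ is a domain whose skew field is $\mb D_n$, with $2n = \dim \mc M^*_{\mathrm{dR}}$.

\begin{coro}\label{cor:simple}
The algebra $\bA$ is simple if and only if no Fuchs number $k_\alpha(\bm w)$ is a nonnegative integer.
\end{coro}

\subsubsection{}

Let $V_a(w)$ be the simple $\mf g_{s_a}$-module of highest weight $(w \bullet \Lambda_a, wq_a)$. By the space of \emph{irregular conformal blocks} of a marking we mean the derived coinvariants
\[
\mathscr H(\bm w) \coloneqq H_d \Bigl( \mf g, \bigotimes_{\bm a} V_a(w_a) \Bigr), \qquad d \coloneqq |\Phi^+| .
\]
We will see that the homology vanishes in lower degrees. If $b$ is a simple pole with regular residue, Shapiro's lemma then identifies $\mathscr H(\bm w)$ with the customary space of singular vectors of weight $-w_b \bullet \Lambda_b - 2\rho$ in $\bigotimes_{a \neq b} V_a(w_a)$.

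\begin{theo}[cf.~\S~\ref{sec:blocks}]\label{thm:blocks}
Each $\mathscr H(\bm w)$ is an $\bA$-module, of dimension $r(\varnothing,\bm w)$. Moreover:
\begin{enumerate}
\item the nonzero ones are simple and pairwise nonisomorphic;
\item if $\chi \leq -2$, they are \emph{all} the finite-dimensional simple $\bA$-modules;
\item and if $\chi = -1$, the remaining ones are indexed by the Fuchs types $\tau$ such that $\Theta \neq \varnothing$ consists of rigid roots, and have dimension $r(\tau)$.
\end{enumerate}
\end{theo}

The rigid roots in (3) correspond to rank-one Levi factors carrying the local data of the equations of Gauss, Kummer, or Hermite--Weber.

\begin{exem}
For $p \geq 3$ simple poles with regular residues, $\bA$ is a central quotient of the diagonal centralizer $\bigl( U(\mf g)^{\otimes (p-1)} \bigr)^G$. Here $m_{\bm w} = p-2$, and $\beta_{\bm w} = \sum_{\bm a} w_a(\Lambda_a + \rho) - (p-2)\rho$.

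For Painlev\'e VI take $\mf g = \mf{sl}_2(\mb C)$ and $p = 4$, and set $\ell_a = \langle \Lambda_a + \rho,\alpha^\vee \rangle$. There is one finite-dimensional simple module for each choice of signs making $\frac12 \sum_{\bm a} \pm \ell_a$ a positive integer, and this integer is its dimension. This is the answer predicted by the $D_4$ case of~\cite{CH}.
\end{exem}

\begin{rema}
Both hypotheses are used in an essential way. We prove nothing about resonant residues (e.g., integrable insertions), twisted poles, or the range $\chi \geq 0$.
\end{rema}

\subsection{Layout}

In \S~\ref{sec:orbits} we model quantum orbits by twisted differential operators. In \S~\ref{sec:duality} we prove the duality statement which drives the argument. In \S~\ref{sec:charts} we use it to place simple modules on hypertoric charts, and \S~\ref{sec:weyl} analyses a single chart. In \S~\ref{sec:types} we compare the charts. The main theorems are proven in \S~\ref{sec:proofs}, and \S~\ref{sec:stability} gives a sharp criterion for `quantum' stability. Four technical proofs are placed in App.~\ref{sec:deferred}.

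\subsection{Conventions}

\begin{itemize}
\item Everything is defined over $\mb C$, and $\mc D$-modules are quasi-coherent.
\item A gothic letter denotes the Lie algebra of the group with the same letter. The Borel subgroups are $B^\pm = TU^\pm$, and $\mb Z\Phi$ is the character lattice of $T$.
\item $L_\Theta \sse G$ is the standard Levi subgroup of $\Theta$, and $T_\Theta$ is its centre, a torus.
\item On a homogeneous space, $\mc O(\mu)$ is the (possibly fractional) line bundle whose fibre at the origin is the character $\mu$.
\item A variety is \emph{$\mc D$-affine} if $\mc D$-modules have no higher cohomology, and $\Gamma$ is an equivalence onto $\Gamma(\mc D)$-modules.
\end{itemize}
Remarks/examples end with `$\diamondsuit$'.

\section{Quantum orbits and differential operators}\label{sec:orbits}

\subsection{Homogeneous models}

Fix one pole, and drop it from the notation. Write $G_s = G \ltimes N$ for the group of $\mf g_s$, where $\mf n = \varpi \mf g_s$. Let $C \sse L \sse G$ be the Levi subgroups with roots $\{ o = 0 \}$ and $\{ o \leq 1 \}$. The following is a quantum form of the `decoupling' of~\cite{Bo,Ya} (cf.~\cite[\S~7.3]{CRY}).

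\subsubsection{}

Let $\mf p^{(k)} \sse \mf g$ be the standard parabolic subalgebra with Levi roots $\{ o \leq k \}$, and set
\[
\mf h \coloneqq \bigoplus_{j=1}^{s-1} \mf p^{(j+1)} \varpi^j \sse \mf n .
\]
The restriction of $q$ to $\mf g \varpi^k$ is a character of $\mf p^{(k)}$, and $\max(i,j) + 1 \leq i+j$ for $i,j \geq 1$. Hence $\mf h$ is an $L$-stable subalgebra, and $q$ is an $L$-invariant character of it. The form $q([\cdot,\cdot])$ pairs the $\alpha$- and $(-\alpha)$-components of $\mf n$ with rank $\max(o(\alpha)-2,0)$, and the sum of these ranks over $\Phi^+$ is $\dim(\mf n/\mf h)$. So $\mf h$ is a polarizing subalgebra of $\mf n$ at $q$.

By a \emph{polarization} of the pole we mean a parabolic subgroup $P \sse G$ with Levi factor $C$. Given one, put $R \coloneqq P \cap L$, and consider
\[
G/P \xleftarrow{\ p\ } X \coloneqq G_s/(R \ltimes H) \xrightarrow{\ \pi\ } \bar X \coloneqq G_s/(L \ltimes H) = G \times^L (N/H).
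\]
The variety $\bar X$ is affine, and $\pi$ is a Zariski-locally trivial bundle with fibre $L/R$.

\subsubsection{}

Let $\rho^{(k)}$ be the half-sum of the roots in the nilradical of $\mf p^{(k)}$. Then
\[
\lambda \coloneqq \Lambda + \frac12 \sum_{\Phi^+} o(\alpha)\, \alpha = \Lambda + \sum_{k \geq 0} \rho^{(k)}
\]
is a character of $\mf r$. Let $\mc D$ be the sheaf of differential operators on $\mc O(\lambda,q) \otimes \omega_X^{1/2}$. It receives a map from $U(\mf g_s)$, and $\mc D^{\mathrm{op}}$ is the sheaf attached to $(-\lambda,-q)$.

One has $\rho^{(0)} = \rho - \rho_C$, and the other $\rho^{(k)}$ vanish on the coroots of $L$. So (H1) yields
\begin{equation}\label{eq:nonres}
\langle \pm\lambda - \rho_C, \alpha^\vee \rangle \notin \mb Z, \qquad \alpha \in \Phi_L \sm \Phi_C .
\end{equation}
It is crucial that \emph{both} signs are allowed.

\subsection{Localization}

\begin{prop}\label{prop:local}\leavevmode
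\begin{enumerate}
\item The variety $X$ is $\mc D$-affine for left modules and for right modules, and so is any product of such varieties.
\item The map $U(\mf g_s) \to \Gamma(\mc D)$ is surjective.
\item Suppose that $C = T$, and let $(X',\mc D')$ come from a second polarization. Then $\Gamma(\mc D) = \Gamma(\mc D')$ as quotients of $U(\mf g_s)$, and:
\begin{enumerate}
\item $\Gamma(\mc O(\mu) \otimes \mc D) \simeq \Gamma(\mc O(\mu) \otimes \mc D')$ as $G$-equivariant right modules, for $\mu \in \mb Z\Phi$;
\item the left (resp., right) $\delta$-module at the origin of $X$ corresponds on $X'$ to a direct image from the $R$-orbit of the origin.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mc D_\lambda$ be the sheaf of operators on $\mc O(\lambda) \otimes \omega^{1/2}$ over $L/R$. We use the localization theorem~\cite{BB1} (cf.~\cite{HP} for partial flags). Under~\eqref{eq:nonres} it says that $L/R$ is $\mc D_{\pm\lambda}$-affine, and that $U(\mf l)$ surjects onto $U_\lambda \coloneqq \Gamma(\mc D_\lambda)$. If $C = T$, it also says that $U_\lambda$ is the central quotient of $U(\mf l)$ attached to $W_L \lambda$.

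The sheaf $\pi_*\mc D$ is the quantum reduction of $\mc D_{G_s} \otimes U_\lambda$ by $L \ltimes H$, at a character which does not involve $R$. Locally over $\bar X$ one has $\mc D \simeq \mc D_{\bar X} \boxtimes \mc D_\lambda$, for a twisted sheaf $\mc D_{\bar X}$. Since $\bar X$ is affine, this proves (1). It also shows that $\Gamma(\mc D)$ is generated by $\mb C[\bar X]$ and $\mf g_s$, so that (2) follows from Lem.~\ref{lem:surjective}.

Now let $C = T$. Then $U_\lambda$ is independent of $R$, and so is $\pi_*\mc D$. It is thus enough to check (a) and (b) on the fibre $L/R$. By~\eqref{eq:nonres} the integral Weyl group of $\lambda$ in $W_L$ is trivial.

For (a), let $E$ be the simple $L$-module of extremal weight $\mu$. The sheaf $E \otimes \mc D_\lambda$ is filtered by the $\mc O(\mu') \otimes \mc D_\lambda$, for the weights $\mu'$ of $E$, and distinct weights give distinct central characters. So $\Gamma(\mc O(\mu) \otimes \mc D_\lambda)$ is the summand of $E \otimes U_\lambda$ of left central character $\lambda + \mu$, regardless of $R$.

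For (b), the left $\delta$-module on $L/R$ is a Verma module for the Borel subgroup $R$, and it is simple. The standard module of the $R$-orbit of the origin of $L/R'$ has the same $\mf t$-character (cf.~\eqref{eq:comoment} below), so the two are isomorphic. For right modules, change the sign of $\lambda$.
\end{proof}

\begin{lemm}\label{lem:surjective}
The image of $U(\mf n) \to \Gamma(\mc D)$ contains $\mb C[\bar X]$.
\end{lemm}

\begin{proof}[Proof postponed to~\ref{proof:surjective}]
\end{proof}

\subsection{Fixed points/local charts}

The fibre of $p$ over the origin is a quotient of unipotent groups normalized by $T$, so it is $T$-equivariantly a vector space. The weights of $\mf g_s/(\mf r + \mf h)$ are roots, and the pair $\pm\alpha$ occurs with total multiplicity $o(\alpha)$.

Hence the $T$-fixed points of $X$ are the translates $z_w$ of the origin, for $w \in W/W_C$. The $w$-translate of the preimage of the big cell of $G/P$ is a linear $T$-space with origin $z_w$. We call it the \emph{local chart} at $z_w$. The local charts cover $X$.

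\subsubsection{}

On a linear $T$-space an equivariant twist is trivial, apart from a constant in the comoment map, and this constant is read off at the origin. So the sections of $\mc D$ on the local chart form a Weyl algebra. It has generators $x_i,y_i$ of weights $-\alpha_i,\alpha_i$, with $[y_i,x_i] = 1$, and $\xi \in \mf t$ maps to
\begin{equation}\label{eq:comoment}
\langle w\lambda,\xi \rangle - \sum_i \langle \alpha_i,\xi \rangle \bigl( h_i + \tfrac12 \bigr), \qquad h_i \coloneqq x_iy_i .
\end{equation}
One member of each pair is a coordinate on the chart, and the substitution $(x_i,y_i,\alpha_i) \mapsto (y_i,-x_i,-\alpha_i)$ preserves~\eqref{eq:comoment}. When all the $\alpha_i$ are made positive, the polynomial ring in the $x_i$ is the \emph{Fock module}. Its highest $\mf t$-weight is
\begin{equation}\label{eq:dot}
w\lambda - \frac12 \sum_{\Phi^+} o(w^{-1}\alpha)\, \alpha = w \bullet \Lambda .
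\end{equation}

\section{Modules which live on open sets}\label{sec:duality}

\subsection{Admissible modules, and their duals}

In this subsection $X$ is any smooth quasi-projective variety acted on by a connected reductive group $\mathsf G$. It carries an equivariant sheaf $\mc D$ of twisted differential operators, and it is $\mc D$-affine on both sides. Put $\mc R = \Gamma(\mc D)$, and write $\mc M$ for the localization of an $\mc R$-module $M$.

\subsubsection{}\label{sec:formal}

We need two formal consequences of the hypotheses.

First, if $\mc V$ is a vector bundle then $\mc V \otimes \mc D$ is a right $\mc D$-module, hence acyclic. A free resolution of $M$ gives $R\Gamma(\mc V \otimes \mc M) = \Gamma(\mc V \otimes \mc D) \otimes^L_{\mc R} M$. The two sides lie in degrees $\geq 0$ and $\leq 0$ respectively. Therefore
\begin{equation}\label{eq:exact}
M \longmapsto \Gamma(\mc V \otimes \mc M) = \Gamma(\mc V \otimes \mc D) \otimes_{\mc R} M \quad \text{is exact.}
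\end{equation}

Second, $\mc D(O)$ is $\mc R$-flat on both sides when $O \sse X$ is affine open. A finite \v Cech complex of $\mc D$ resolves the bimodule $\mc R$. So, for a right module $M'$,
\begin{equation}\label{eq:cech}
M' \otimes^L_{\mc R} M \neq 0 \ \Longrightarrow \ \mc M'(O) \otimes^L_{\mc D(O)} \mc M(O) \neq 0 \ \text{ for some affine open } O .
\end{equation}

\begin{defi}
Let $K$ be a division algebra over $\mb C$.
\begin{enumerate}
\item An \emph{admissible} module is an $(\mc R,K)$-bimodule with a compatible $K$-linear rational $\mathsf G$-action, whose isotypic components have finite dimension over $K$. It is \emph{simple} if it has exactly two $\mathsf G$-stable sub-bimodules.
\item If $j \colon \Omega \hookrightarrow X$ is the complement of a divisor, a module $M$ \emph{lives on} $\Omega$ when $\mc M \to j_*j^*\mc M$ is an isomorphism.
\end{enumerate}
\end{defi}

Division algebras are allowed so that prime ideals can be treated like finite-dimensional modules. The \emph{dual} $M^*$ of an admissible module consists of the $K$-linear forms which vanish on almost all isotypic components. It is an admissible right module, and it is simple if $M$ is.

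\begin{theo}\label{thm:duality}
Let $M$ be a simple admissible module.
\begin{enumerate}
\item There is a point $\zeta \in X(\Bbbk)$, over an algebraically closed field $\Bbbk \supseteq \mb C$, at which both $\mc M$ and $\mc M^*$ have nonzero derived fibre.
\item If $\Omega$ is the complement of a $\mathsf G$-stable divisor $Z$, and neither $\mc M$ nor $\mc M^*$ restricts to zero on $\Omega$, then $M$ lives on $\Omega$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Evaluation is a nonzero map $M^* \otimes_{\mc R} M \to K$. By~\eqref{eq:cech}, the complex $\mc M^* \otimes^L_{\mc D} \mc M$ is nonzero on some affine open set. It is the Spencer complex of $\mc M^* \otimes^L_{\mc O} \mc M$, which is therefore nonzero as well. A nonzero complex over a Noetherian ring has a nonzero derived fibre at some prime~\cite[Lem.~2.12]{Ne}. The K\"unneth formula over the residue field concludes.

(2) The sections supported on $Z$ form a submodule. By simplicity, neither $\mc M$ nor $\mc M^*$ has any. So the natural maps
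\[
M \longrightarrow \Gamma(\mc M(nZ)) = F_n \otimes_{\mc R} M, \qquad F_n \coloneqq \Gamma(\mc O(nZ) \otimes \mc D), \quad n \geq 1,
\]
are injective, and we must show that they are onto.

Let $\psi$ be a $K$-linear form on $F_n \otimes_{\mc R} M$ which kills $1 \otimes M$ and all isotypic components but one. Then $f \mapsto \psi(f \otimes \cdot)$ is a right $\mc R$-linear map $F_n \to M^*$, and it kills $1$. Its localization $\mc O(nZ) \otimes \mc D \to \mc M^*$ vanishes on $\Omega$, where $1$ is a generator. The image is thus supported on $Z$, hence zero. So $\psi = 0$, which proves surjectivity.
\end{proof}

\subsection{Highest-weight modules}

As a first application, return to a single pole.

\begin{coro}\label{cor:fock}
The Fock module of the local chart at $z_w$ is the simple $\mf g_{s_a}$-module $V_a(w)$. Moreover, $\Gamma(\mc D) = \mc R_a$.
\end{coro}

\begin{proof}
Let $\mc F$ be the Fock module, and $M$ a simple subquotient of it. Apply Thm.~\ref{thm:duality} with $\mathsf G = T$ and $K = \mb C$. Then $M$ lives on a local chart, say at $z_{w'}$. Its weights are bounded above, so it is the Fock module of that chart.

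Twisting by $\mc O(\mu)$, for a character $\mu$ of $C$, shifts the weights of $M$ by $w'\mu$ and those of $\mc F$ by $w\mu$. By~\eqref{eq:exact} it follows that
\[
w \bullet \Lambda - w' \bullet \Lambda + w\mu - w'\mu \in \mb Z_{\geq 0} \Delta
\]
for every $\mu$. Hence $w\mu = w'\mu$ for every $\mu$, so $z_{w'} = z_w$ and $M = \mc F$.

The vacuum is an eigenvector of $\mf t_s$. An element $t \in \varpi\mf t_s$ acts by a first-order operator. Its vector field vanishes at $z_w$, with nilpotent linear part, and its scalar part there is $\langle wq,t \rangle$. The eigenvalue is this scalar, corrected by traces of the linear part on weight spaces, and these traces vanish. With~\eqref{eq:dot}, this gives $\mc F = V_a(w)$.

Finally, $V_a(1)$ is a quotient of $M_a^+$ with the same character, so they coincide. The Weyl algebra of the chart contains $\Gamma(\mc D)$, and acts faithfully on its Fock module. Now use Prop.~\ref{prop:local}~(2).
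\end{proof}

\section{Hypertoric charts}\label{sec:charts}

\subsection{Construction}

From now on $X = \prod_{\bm a} X_a$, so that $\Gamma(\mc D) = \mc R$, and $\mathsf G = G$. The $G$-action on an equivariant/admissible module is henceforth required to integrate the action of $\mf g$ through $\mc R$.

\subsubsection{}

By (H2), the poles can be labelled so that one of two cases holds.
\begin{description}
\item[Case I] $\nu_0 \geq 2$. Then $L_0 = T$, and $X_0$ maps to $G/T$ with linear fibres. We fix all the polarizations.
\item[Case II] $\nu_a \leq 1$ for all $a$, and $\nu_0 = \nu_1 = \nu_2 = 1$. Then $p_0,p_1,p_2$ take values in the flag variety. For $b \in \{1,2\}$ let $X^b \sse X$ be the locus where $p_0$ and $p_b$ are opposite Borel subgroups. It is the complement of a $G$-stable divisor, and it maps to $G/T$. We fix the polarizations other than $P_1$ and $P_2$.
\end{description}
In both cases $C_0 = T$. (Below, $w_0$ is the component of a marking at the pole $0$.)

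The $T$-fixed points of $X$ are the points $z_{\bm w} = (z_{w_a})$. In Case II, given $\bm w$ and $b$, exactly one choice of $P_b$ puts $z_{\bm w}$ in $X^b$.

\subsubsection{}

Take a fixed point $z_{\bm w}$, lying in $X^b$ in Case II. The fibre through it of the map to $G/T$ is the product of a linear $T$-space with the remaining factors $X_a$. Replacing these factors by their local charts gives a linear $T$-space $Y$. The affine open set
\[
\Omega \coloneqq G \cdot Y \simeq G \times^T Y \sse X
\]
is a \emph{chart with centre} $z_{\bm w}$. Its complement is a $G$-stable divisor. The diagonal action of $W$ changes the centre without changing $\Omega$. The charts cover $X$ in Case I, and $X^b$ in Case II. (The latter case mirrors the unfolding of~\cite{Hi} and~\cite[\S~8.4]{CRY}.)

The operators on $Y$ form a Weyl algebra $\mb W$, with generators $(x_i,y_i)_{i \in I}$. Since $T_{z_{\bm w}}X = \mf g/\mf t \oplus Y$, there are $m_{\bm w}(\alpha)$ indices with $\alpha_i = \pm\alpha$. The comoment map is~\eqref{eq:comoment}, with $w\lambda$ replaced by
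\begin{equation}\label{eq:lambda}
\lambda_{\bm w} \coloneqq \sum_{\bm a} w_a\lambda_a = \beta_{\bm w} + \frac12 \sum_{\Phi^+} m_{\bm w}(\alpha)\, \alpha .
\end{equation}

\subsubsection{}

Restriction to $Y$ identifies the equivariant modules $M$ which live on $\Omega$ with the $\mb W$-modules $\mc E = \bigoplus_{\mb Z\Phi} \mc E_\mu$ on which $\mf t$ acts with weights in $\mb Z\Phi$. If $\mc V$ is a $G$-equivariant vector bundle which is $T$-equivariantly trivial on $Y$, then
\begin{equation}\label{eq:sections}
\Gamma(\mc V \otimes \mc M)^G = (\mc V_{z_{\bm w}} \otimes \mc E)^T .
\end{equation}
In particular $M^G = \mc E_0$, on which $\bA$ acts through the restriction map $\bA \to (\mb W/\mb W\mf t)^T$. Likewise, $M$ is admissible if and only if all the $\mc E_\mu$ have finite dimension over $K$.

\subsection{One chart is enough}

\begin{theo}\label{thm:one_chart}
Let $M$ be a simple admissible module.
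\begin{enumerate}
\item In Case I, it lives on a chart. In Case II, if it lives on $X^b$ then it lives on a chart inside $X^b$.
\item In Case II, it lives on $X^1$ for a suitable choice of $P_1$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\zeta$ be as in Thm.~\ref{thm:duality}~(1).

(1) If $M$ lives on $X^b$ then its derived fibres vanish elsewhere, so $\zeta \in X^b$. In both cases $\zeta$ lies in a chart, and Thm.~\ref{thm:duality}~(2) applies.

(2) We enlarge supports by changing the polarization, an idea from~\cite{BB2}. Start from any $P_1$, and extend scalars to $\Bbbk$. By equivariance and the Bruhat decomposition, we may assume that $p_0(\zeta_0)$ is the origin, and that $\zeta_1$ is the translate of the origin by some $g \in \dot v (P_1 \ltimes N_1)$, with $v \in W$. Let $P_0^-$ be the Borel subgroup opposite to $P_0$ along $T$, and put
\[
P_1' \coloneqq \dot v^{-1} P_0^- \dot v .
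\]

The derived fibre of $\mc M$ at $\zeta$ is $\delta_\zeta \otimes^L_{\mc R} M$, where $\delta_\zeta$ is the right $\delta$-module. In both models, translation by $g$ twists modules by the same automorphism of $\mc R_1 \otimes \Bbbk$. So by Prop.~\ref{prop:local}~(3b), in the polarization $P_1'$ the module $\delta_\zeta$ is a direct image from a subvariety $S$, on which $p_0$ is the origin and $p_1'$ takes values in $\dot v P_1P_1'/P_1'$.

These values are conjugates of $P_0^-$ by elements of $\dot v P_1 \dot v^{-1}$. The latter is a Borel subgroup containing $T$, so it lies in $P_0P_0^-$. Hence all the values are opposite to $P_0$. This means that $S \sse X^1$, so that $\delta_\zeta$ lives on $X^1$.

As $\delta_\zeta \otimes^L_{\mc R} M \neq 0$, it follows from~\eqref{eq:cech} that the new localization of $M$ is nonzero on $X^1$. The same holds for $M^*$, with the \emph{same} $P_1'$, by using the left $\delta$-module. Conclude by Thm.~\ref{thm:duality}~(2).
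\end{proof}

\section{Interlude: a single chart}\label{sec:weyl}

Fix a chart with centre $z_{\bm w}$. This section is a variant of~\cite{MV} with coefficients in $K$, using the injective/nilpotent dichotomy of~\cite{Fe}.

\subsection{Standard modules}

Let $\tau = (\Theta,[\bm w])$ satisfy Def.~\ref{def:fuchs}~(1), and put $n = n(\tau)$.

\subsubsection{}

Let $J \sse I$ be the set of indices with $\alpha_j \notin \Phi_\Theta$. Label the generators so that $\alpha_j > 0$ for $j \in J$, and so that $x_i$ is a coordinate on $Y$ for $i \notin J$. Let $\mb W'$ be generated by the $x_i^{\pm1}$ and $y_i$ with $i \notin J$, and equip it with the comoment map
\[
\mu' \coloneqq \lambda_{\bm w} - \frac12 \sum_J \alpha_j - \sum_{I \sm J} \alpha_i \bigl( h_i + \tfrac12 \bigr).
\]
By~\eqref{eq:lambda},
\begin{equation}\label{eq:mu}
\mu' \in \beta_{\bm w} - \sum_{I \sm J} \alpha_ih_i + \mb Z\Theta .
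\end{equation}

Choose $\gamma \in \mb Z\Phi \cap (\beta_{\bm w} + \mb C\Theta)$. The equation $\mu' = \gamma$ cuts out an affine subspace $\Xi \sse \mb C^{I \sm J}$ of dimension $n$, and
\[
\mc N \coloneqq \mb W'/\mb W'(\mu' - \gamma) = \bigoplus_{c \in \mb Z^{I \sm J}} x^c\, \mb C[\Xi] .
\]
The weight-$\gamma$ part of $\mc N$ is the algebra $D_\Theta = \mb C[\Xi] \rtimes \Pi$, where the lattice $\Pi = \{ c \mid \sum c_i\alpha_i = 0 \}$ acts by translations. This is the ring of differential operators on an $n$-dimensional torus. So it is a simple Noetherian domain, with skew field $\mb D_n$.

The weights of $\mc N$ fill $\gamma + \mb Z\Theta$, and each weight space is a free right $D_\Theta$-module of rank one. Thus the \emph{standard module}
\begin{equation}\label{eq:standard}
\mc E(\Theta) \coloneqq \mb C[x_J] \otimes \mc N \otimes_{D_\Theta} \mb D_n
\quad \text{satisfies} \quad
\dim_{\mb D_n} \mc E(\Theta)_\mu = \wp_\tau(\beta_{\bm w} - \mu),
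\end{equation}
for $\mu \in \mb Z\Phi$.

\subsection{Classification}

\begin{prop}\label{prop:weyl}
Let $\mc E$ correspond to a simple admissible module which lives on the chart. After moving the centre by $W$, there is a subset $\Theta \sse \Delta$ such that:
\begin{enumerate}
\item $k_\alpha(\bm w) \in \mb Z$ for $\alpha \notin \Theta$, and $k_\alpha(\bm w) \notin \mb Z$ for every rigid $\alpha \in \Theta$;
\item $\mc E \simeq \mc E(\Theta) \otimes_{\mb D_n} S$, for a $(\mb D_n,K)$-bimodule $S$ with $0 < \dim_K S < \infty$, and the generators with index outside $J$ act bijectively;
\item and a $T$-eigenfunction $\varphi \in \mb C[Y]$ with nonzero restriction to $Y^{T_\Theta}$ acts bijectively on $\mc E$.
\end{enumerate}
\end{prop}

\begin{proof}
The generators of $\mb W$, and the $T$-eigenfunctions on $Y$, are locally $\operatorname{ad}$-nilpotent. By simplicity, each of them acts on $\mc E$ either injectively or locally nilpotently. The two members of a pair cannot both be locally nilpotent.

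Let $J$ index the pairs with a locally nilpotent member, which we call $y_j$. Then $\mc E = \mb C[x_J] \otimes \mc N'$, where $\mc N' = \bigcap_J \ker y_j$. The other generators act injectively on $\mc N'$. As the weight spaces have finite dimension, they act bijectively.

No nontrivial nonnegative combination of the $\alpha_j$, $j \in J$, can lie in the rational span of the other $\alpha_i$, or else a weight space of $\mc E$ would have infinite dimension. By Gordan's theorem, some rational $\xi \in \mf t$ is positive on the former roots and vanishes on the latter. Move the centre so that $\xi$ is dominant, and let $\Theta$ be the set of simple roots which vanish on it. Then $J$ is as in the construction of $\mc E(\Theta)$.

Now $\mc N'$ is a nonzero $\mb W'$-module, on which $\mu'$ has weights in $\mb Z\Phi$. By~\eqref{eq:mu} this gives $k_\alpha(\bm w) \in \mb Z$ for $\alpha \notin \Theta$, and the weights fill $\gamma + \mb Z\Theta$. If $\alpha \in \Theta$ is rigid, the coefficient of $\alpha$ in~\eqref{eq:mu} involves a single $h_i$. This $h_i$ acts by a scalar on each weight space, and the scalars fill $\pm k_\alpha(\bm w) + \mb Z$. Since $h_i$ is injective, (1) follows.

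Put $S \coloneqq \mc N'_\gamma$, so that $\mc N' = \mc N \otimes_{D_\Theta} S$. The $D_\Theta$-torsion of $S$ is a sub-bimodule. Its annihilator is the intersection of the annihilators of a finite $K$-basis, which is nonzero by the Ore condition. As $D_\Theta$ is simple, there is no torsion. Hence the nonzero elements of $D_\Theta$ act bijectively on $S$, proving (2).

For (3), let $\varphi_0 \neq 0$ be the restriction of $\varphi$, a polynomial in the $x_i$ with $i \notin J$. The weight of $\varphi$ lies in $\mb Z\Theta$. So each monomial of $\varphi - \varphi_0$ contains some $y_j$ with $j \in J$, and kills $\mc N'$. Every power of $\varphi_0$ is a monomial times a nonzero element of $\mb C[\Pi] \sse D_\Theta$, and so it is injective on $S$. Thus $\varphi$ is not locally nilpotent, and it is injective on $\mc E$. It is bijective because the dimensions~\eqref{eq:standard} are $\mb Z\Theta$-periodic.
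\end{proof}

\begin{lemm}\label{lem:inclusion}
Let $\mc E(\Theta)$ be as in Prop.~\ref{prop:weyl}, and let $\Theta' \sse \Theta$ be such that $\mc E(\Theta')$ is defined. Then an element of $\mb W^T$ which kills $\mc E(\Theta)_0$ also kills $\mc E(\Theta')_0$.
\end{lemm}

\begin{proof}[Proof postponed to~\ref{proof:inclusion}]
\end{proof}

\section{Chart independence}\label{sec:types}

\subsection{Multiplicity functions}

A simple module $V$ for the group $\prod_{\bm a} C_a$ defines a homogeneous bundle $\mc V$ on $X$. For an admissible module $M$ set
\[
r_M(V) \coloneqq \dim_K \Gamma(\mc V \otimes \mc M)^G .
\]
By~\eqref{eq:exact} and Prop.~\ref{prop:local}~(3a), this is additive in $M$ and independent of $P_1,P_2$.

\subsubsection{}

Let $M$ be simple. Thm.~\ref{thm:one_chart} and Prop.~\ref{prop:weyl} attach to it a pair $\tau = (\Theta,[\bm w])$. By~\eqref{eq:sections} +~\eqref{eq:standard},
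\begin{equation}\label{eq:r}
r_M = \dim_K S \cdot r_\tau, \qquad
r_\tau(V) \coloneqq \sum_{(\mu_a)} \wp_\tau \Bigl( \beta_{\bm w} + \sum_{\bm a} w_a\mu_a \Bigr),
\end{equation}
summing over the weights of $V$ with multiplicity. The following shows that $\tau$ only depends on $M$.

\begin{lemm}\label{lem:comparison}
Let $\tau$ and $\tau'$ be two pairs satisfying Def.~\ref{def:fuchs}~(1).
\begin{enumerate}
\item If $r_{\tau'}$ vanishes wherever $r_\tau$ does, then $\tau' \preceq \tau$.
\item If $r_{\tau'} \leq r_\tau$, then in addition every root in $\Theta \sm \Theta'$ is rigid for $\tau$.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof postponed to~\ref{proof:comparison}]
\end{proof}

\subsection{The type of a simple module}

\begin{theo}\label{thm:all_charts}
Let $\tau = (\Theta,[\bm w])$ be attached to a simple admissible module $M$. Then $M$ lives on \emph{every} chart with centre $z_{\bm w'}$, for every $\bm w' \in [\bm w]$, and there it has the form $\mc E(\Theta) \otimes_{\mb D_n} S$. Moreover, $\tau$ is a type.
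\end{theo}

\begin{proof}
Fix $\bm w' \in [\bm w]$. We first prove the following claim: \emph{if, for given polarizations, $M$ lives on some chart $\Omega = G \times^T Y$, then it lives on the complement of any $G$-stable divisor $Z \not\ni z_{\bm w'}$.}

By the uniqueness of $\tau$, we may suppose that Prop.~\ref{prop:weyl} holds on $\Omega$, for the subset $\Theta$ and the centre $z_{\bm w}$. The points $z_{\bm w}$ and $z_{\bm w'}$ are in one orbit of $\prod_{\bm a} L_\Theta$. So they lie in one component $F$ of the smooth variety $X^{T_\Theta}$. Comparing tangent spaces at $z_{\bm w}$ shows that $L_\Theta \cdot Y^{T_\Theta}$ is dense in $F$. Hence $Z$ does not contain $Y^{T_\Theta}$. By Prop.~\ref{prop:weyl}~(3), the equation of $Z \cap Y$ acts bijectively on $\mc E$. So $M$ lives on $\Omega \sm Z$, and a fortiori on $X \sm Z$.

In Case I, the claim and Thm.~\ref{thm:one_chart} show that $M$ lives on the chart with centre $z_{\bm w'}$.

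In Case II, write $X^1 = O \times \prod_{a \neq 0,1} X_a$, with $O$ affine. Then $\Gamma(X^1,\mc M) = \mc D(O) \otimes_{\mc R_0 \otimes \mc R_1} M$. So whether $M$ lives on $X^1$ does not depend on $P_2$, and symmetrically for $X^2$ and $P_1$. Let $P_b'$ be the polarization with $z_{\bm w'} \in X^b$, and let $P_1$ be as in Thm.~\ref{thm:one_chart}~(2). We now combine Thm.~\ref{thm:one_chart}~(1) with the claim three times:
\begin{enumerate}
\item for $(P_1,P_2')$ the module lives on $X^1$, hence on $X^2$;
\item so for $(P_1',P_2')$ it lives on $X^2$, hence on $X^1$;
\item so whenever $P_b = P_b'$ it lives on $X^b$, hence on any chart containing $z_{\bm w'}$.
\end{enumerate}

On a chart with centre $z_{\bm w'}$, Prop.~\ref{prop:weyl} holds after moving the centre by some $v \in W$. By the uniqueness of $\tau$ one has $vw_0' \in W_\Theta w_0'$. Thus $v \in W_\Theta$, and no move was necessary. Then Prop.~\ref{prop:weyl}~(1), for all $\bm w'$, says that $\tau$ is a type.
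\end{proof}

\begin{prop}\label{prop:existence}
Every type $\tau$ is attached to a simple admissible module.
\end{prop}

\begin{proof}
Take a chart with centre $z_{\bm w}$. Then $\mc E(\Theta)$ defines an admissible module over $K = \mb D_{n(\tau)}$, with multiplicity function $r_\tau$. Let $\tau'$ be the type of a simple subquotient, so that $r_{\tau'} \leq r_\tau$. By Lem.~\ref{lem:comparison} one has $\tau' \preceq \tau$, and a root $\alpha \in \Theta \sm \Theta'$ would be rigid with $k_\alpha(\bm w') \in \mb Z$. This is excluded by Def.~\ref{def:fuchs}~(2), so $\tau' = \tau$.
\end{proof}

\section{Prime ideals, and conformal blocks}\label{sec:proofs}

\subsection{Lifting modules}\label{sec:lifting}

For a finite-dimensional $G$-module $E$ put $\mc P_E \coloneqq \mc R \otimes_{U(\mf g)} E$. This is the projective equivariant module which represents $\Hom_G(E,\cdot)$. For the trivial module we write $\mc P$, so that $\bA = \End(\mc P)^{\mathrm{op}}$.

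Apply Hilbert's finiteness theorem to the PBW filtration. It shows that $\mc R^G$ is Noetherian, and so is its quotient $\bA$. It also shows that each isotypic component of $\mc P_E$ is a finitely generated right $\mc R^G$-module.

\subsubsection{}

For an $\bA$-module $V$, let $\mc L(V)$ be the quotient of $\mc P \otimes_\bA V$ by its largest submodule without invariants. Then $\mc L(V)^G = V$. The functor $\mc L$ preserves direct sums, surjections and injections.

If $V$ is a simple $(\bA,K)$-bimodule of finite dimension over $K$, then $\mc L(V)$ is admissible. It is also simple, because a nonzero sub-bimodule has invariants, and so it contains $V$. Conversely, if $M$ is simple admissible and $M^G \neq 0$, then $M^G$ is a simple bimodule and $M = \mc L(M^G)$.

\subsection{Proof of Thm.~\ref{thm:main} and Cor.~\ref{cor:simple}}\label{sec:primes}

\subsubsection{}

Let $\tau$ be a Fuchs type, and $M$ any simple admissible module of type $\tau$; there is one by Prop.~\ref{prop:existence}. Take any chart with centre in the class $[\bm w]$. By Thm.~\ref{thm:all_charts} one has $M^G = \mc E(\Theta)_0 \otimes_{\mb D_n} S \neq 0$. Therefore
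\[
I_\tau \coloneqq \Ann_\bA M^G = \ker \bigl( \bA \to \End_{\mb D_n} \mc E(\Theta)_0 \bigr)
\]
depends neither on $M$ nor on the chart. It is prime, being the annihilator of a simple bimodule.

Conversely, let $I$ be a prime ideal. By Goldie's theorem $\Frac(\bA/I) = \End_K(V)$, with $\dim_K V$ finite. A sub-bimodule of $V$ is stable under the inverses of the regular elements, so $V$ is a simple bimodule. The type $\tau$ of $\mc L(V)$ is Fuchs by~\eqref{eq:r}, and $I = I_\tau$. Moreover,
\[
\bA/I \sse \End_{\mb D_n} \mc E(\Theta)_0 \sse \End_K(V) = \Frac(\bA/I).
\]
A regular element of $\bA/I$ is not a zero divisor in the middle ring. That ring is Artinian, so the element is invertible there. Hence the second inclusion is an equality, and $\Frac(\bA/I) \simeq \Mat_{r(\tau)}(\mb D_{n(\tau)})$.

\subsubsection{}

If $\tau' \preceq \tau$, use a chart with centre $z_{\bm w'}$ for both types. Then Lem.~\ref{lem:inclusion} gives $I_\tau \sse I_{\tau'}$.

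Suppose instead that $I_\tau \sse I_{\tau'}$, and let $M,M'$ be simple modules of these types. A $K$-basis of $M^G$ embeds $\bA/I_\tau$ in a sum of copies of $M^G$, and $(M')^G$ is a quotient of a free $\bA/I_\tau$-module. Applying $\mc L$, the $\mc R$-module $M'$ is a subquotient of a sum of copies of $M$. By~\eqref{eq:exact}, $r_{\tau'}$ vanishes wherever $r_\tau$ does. So $\tau' \preceq \tau$ by Lem.~\ref{lem:comparison}. This proves (1), and the injectivity of $\tau \mapsto I_\tau$.

A Noetherian $\mb C$-algebra of countable dimension is a Jacobson ring~\cite[\S~9.1]{MR}. So each $I_\tau$ is an intersection of primitive ideals. There are finitely many of these, and a prime ideal must equal one of them. This completes (2). Finally, by (H2) there are no rigid roots when $\Theta = \Delta$, so this is a Fuchs type, and (3) is the following:

\begin{lemm}\label{lem:domain}
The map $\bA \to D_\Delta$, defined by any chart, is injective.
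\end{lemm}

\begin{proof}[Proof postponed to~\ref{proof:domain}]
\end{proof}

\subsubsection{}

We turn to Cor.~\ref{cor:simple}. If no Fuchs number is a nonnegative integer, the only Fuchs type has $\Theta = \Delta$, and so $\bA$ is simple.

If $k_\alpha(\bm w) \in \mb Z_{\geq 0}$, then $\mc E(\Delta \sm \{\alpha\})$ defines an admissible module with a nonzero invariant vector. Take a simple quotient of the sub-bimodule which this vector generates. Its type $\tau'$ is Fuchs, and $\alpha \notin \Theta'$ by Lem.~\ref{lem:comparison}. So $I_{\tau'} \neq 0$. \qed

\subsection{Proof of Thm.~\ref{thm:blocks}}\label{sec:blocks}

Choose a chart $\Omega = G \times^T Y$ with centre $z_{\bm w}$, and let $\mc F$ be the Fock module of $Y$. Its highest weight is $\beta_{\bm w}$, so its zero weight space $\mc F_0$ has dimension $r(\varnothing,\bm w)$. Write $\bm V = \bigotimes_{\bm a} V_a(w_a)$.

\begin{lemm}\label{lem:homology}
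One has $H_i(\mf g,\bm V) = 0$ for $i < d$, and $\mathscr H(\bm w) \simeq \mc F_0$ as $\mc R^G$-modules.
\end{lemm}

\begin{proof}
By Cor.~\ref{cor:fock}, $\bm V$ is a direct image from the cell which a regular dominant cocharacter contracts to $z_{\bm w}$. This cell lies in every $T$-stable neighbourhood of $z_{\bm w}$, e.g., in the linear one $U^- \times U^+ \times Y \sse \Omega$. So $\bm V$ is a simple module over the Weyl algebra of the latter, with weights bounded above. Hence it is the Fock module there.

This means that $\bm V = \bigoplus_\mu \delta_{-\mu} \otimes \mc F_\mu$. Here $\delta$ is the $\mc D(G)$-module obtained by direct image from a rank-one character local system on $B^+$, and $\delta_{-\mu}$ is its weight space for right translations. For left translations,
\[
\delta_{-\mu} \simeq U(\mf g) \otimes_{U(\mf b^+)} \bigl( \mb C[U^+] \otimes \mb C_{\mu - 2\rho} \bigr).
\]
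The homology $H_*(\mf u^+,\mb C[U^+])$ is a line of weight $2\rho$, in degree $d$. By Shapiro's lemma, $H_i(\mf g,\delta_{-\mu}) = H_{i-d}(\mf t,\mb C_\mu)$. This proves the statement for vector spaces.

Finally, $\mc R^G$ acts through $\mc D(\Omega)^G$. The latter is a quotient of $(U(\mf g) \otimes \mb W)^T$, where $U(\mf g)$ stands for the left-invariant operators on $G$. The left-invariant vector fields preserve the Haar form, so they act by zero on $H_*(\mf g,\delta) = \Tor_*^{\mc D(G)}(\omega_G,\delta)$. What remains is the action on $\mc F_0$ through $\bA \to (\mb W/\mb W\mf t)^T$.
\end{proof}

\subsubsection{}

By Thm.~\ref{thm:main}, the finite-dimensional simple $\bA$-modules correspond to the Fuchs types with $n(\tau) = 0$. They are the spaces $\mc E(\Theta)_0$, of dimension $r(\tau)$. Now $n(\tau) = 0$ exactly when all the roots in $\Theta$ are rigid. If $\chi \leq -2$ then $m_{\bm w} \geq 2$, which forces $\Theta = \varnothing$.

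Lastly, $\mc F_0 \neq 0$ exactly when $(\varnothing,\bm w)$ is a Fuchs type, and then $\mc E(\varnothing) = \mc F$. So Lem.~\ref{lem:homology} concludes. \qed

\section{About quantum stability}\label{sec:stability}

\subsection{}

In~\cite[\S~9]{CRY}, all connections are shown to be stable if certain sums of residues are nonzero. The quantum analogue of stability is that no equivariant module is lost in the reduction. It is governed by the same sums, now taken modulo integers.

\begin{theo}
The functor $M \mapsto M^G$, from equivariant $\mc R$-modules to $\bA$-modules, is an equivalence if and only if no Fuchs number is an integer.
\end{theo}

\begin{proof}
Since $\mc P$ is finitely generated and projective, the functor is an equivalence if and only if it kills no nonzero module.

Suppose that $k = k_\alpha(\bm w)$ is an integer, and take $\Theta = \Delta \sm \{\alpha\}$. The coefficient of $\alpha$ in a weight of $\mc E(\Theta)$ is at most $k$, so $\mc E(\Theta)_0 = 0$ if $k < 0$. If $k \geq 0$, repeat the construction after exchanging the roles of $x_j$ and $y_j$ for $j \in J$. The coefficient of $\alpha$ is then always greater than $k$, and again there are no invariants.

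Conversely, suppose that a module without invariants contains the $G$-module $E \neq 0$. Let $\bar{\mc P}$ be the quotient of $\mc P_E$ by the submodule which its invariants generate. Then $\bar{\mc P} \neq 0$ and $\bar{\mc P}^G = 0$. By \S~\ref{sec:lifting}, the ring $\bA' = \End(\bar{\mc P})^{\mathrm{op}} = \Hom_G(E,\bar{\mc P})$ is right Noetherian. So Goldie's theorem provides a nonzero $(\bA',K)$-bimodule $V$ of finite dimension over some $K$.

The module $\bar{\mc P} \otimes_{\bA'} V$ is admissible and has no invariants. It is nonzero, since its multiplicity space for $E$ is $V$. The type of a simple subquotient is not Fuchs, so one of its Fuchs numbers is a negative integer.
\end{proof}

\begin{rema}
Modulo $\mb Z$, the number $k_\alpha(\bm w)$ is the value of $\sum_{\bm a} w_a\Lambda_a$ on a fundamental coweight. View $\exp(2\pi i\Lambda_a)$ in the maximal torus of the Langlands dual group. The criterion then says that no fundamental character takes the value $1$ on a product $\prod_{\bm a} w_a \exp(2\pi i\Lambda_a)$. This is the usual genericity condition on (formal) monodromies, for the dual group. By Cor.~\ref{cor:simple} it implies that $\bA$ is simple.
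\end{rema}

\appendix

\section{Deferred proofs}\label{sec:deferred}

\subsection{Proof of Lem.~\ref{lem:surjective}}\label{proof:surjective}

We use the orbit method for the nilpotent algebra $\mf n$~\cite[Chp.~6]{Di}. It says that $U(\mf n)$ surjects onto the Weyl algebra $\mb W_q$ of $q$-twisted operators on $N/H$. It also says that the kernel $I_q$ determines, and is determined by, the $N$-orbit of $q$.

The algebra generated by $\mf n$ and $\mb C[\bar X]$ is the algebra $\mc W = (\mb C[G] \otimes \mb W_q)^L$ of operators along the fibres of $\bar X \to G/L$. The image $\mc S \sse \mc W$ of $U(\mf n)$ is $G$-stable, and it surjects onto each fibre. So it is enough to prove that $\mc S \supseteq \mb C[G/L]$, for then $\mc S = \mc W$.

The centre of $\mc S$ is the $G$-stable subalgebra $\mc S \cap \mb C[G/L]$. The orbit of a $T$-fixed vector in a $G$-module is closed. So every finitely generated $G$-stable subalgebra of $\mb C[G/L]$ is the coordinate ring of an affine homogeneous space. By the descending chain condition on subgroups, the centre is $\mb C[G/L']$ for some $L' \supseteq L$, with $G/L'$ affine.

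Taking the fibre at the origin is exact on equivariant $\mb C[G/L']$-modules. The centre is the kernel of the map $\mc S \to \mf n^\vee \otimes \mc S$ given by commutators. Hence the fibre $\mc S'$ of $\mc S$ has centre $\mb C$. By Engel's theorem every nonzero ideal of $\mc S'$ meets the centre, so $\mc S'$ is simple.

But $\mc S'$ surjects onto $U(\mf n)/gI_q$ for all $g \in L'$. Therefore $gI_q = I_q$, and $gq \in N.q$. Upon dividing by $\varpi$, we may view $q$ as a normal form for $\mf g_{s-1}$, with centralizer $L$. The constant term of an element of its stabilizer lies in $L$~\cite[\S~4.1]{CRY}. So $g \in L$, and $L' = L$. \qed

\subsection{Proof of Lem.~\ref{lem:inclusion}}\label{proof:inclusion}

The ideals of $\mb W^T$ are stable under the $\operatorname{ad} h_i$, so they are $\mb Z^I$-graded. It is thus enough to treat an element $u_c f(h)$. Here $f$ is a polynomial, and $u_c$ is the product of the $x_i^{c_i}$ with $c_i \geq 0$ and of the $y_i^{-c_i}$ with $c_i < 0$.

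The $y_j$ with $j \in J$ are locally nilpotent on both modules. So both have the form $\mb C[x_J] \otimes \mc N'$, where $\mf t$ acts on $\mc N'$ by $\mu'$. Their zero weight spaces are the sums of the subspaces $x^e \otimes \mc N'_{\eta(e)}$, over those $e \in \mb Z_{\geq 0}^J$ for which $\eta(e) \coloneqq \sum_J e_j\alpha_j$ lies in $\gamma + \mb Z\Theta$.

On $\mc E(\Theta)$ the generators with index outside $J$ are injective. So if $u_c f(h)$ kills the $e$-th summand there, then either $e_j + c_j < 0$ for some $j \in J$, or $f(e,\cdot)$ vanishes on the affine space $\{ \mu' = \eta(e) \}$. In both cases it also kills the $e$-th summand of $\mc E(\Theta')_0$. \qed

\subsection{Proof of Lem.~\ref{lem:comparison}}\label{proof:comparison}

Since $m_{\bm w} \geq 1$, one has $\wp_\tau(\eta) \neq 0$ if and only if $\eta \in \mb Z_{\geq 0}\Delta + \mb C\Theta$. Choose $\mu \in \mb Z\Phi$ such that $\wp_{\tau'}(\beta_{\bm w'} + w_0'\mu) \neq 0$.

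(1) Fix a $W$-invariant inner product on $\mb R\Phi$, and a dominant $\xi \in \mb Z\Phi$ with stabilizer $W_\Theta$. Take weights $\kappa_a \in \mb Z\Phi$ such that $\sum_{\bm a} w_a'\kappa_a \in \mb Z_{\geq 0}\Delta + \mb Z\Theta'$. For $l \geq 0$ let $V_l$ have extremal weight $\mu + l\kappa_0$ at the pole $0$, and $l\kappa_a$ at the other poles.

Then $r_{\tau'}(V_l) \neq 0$, and so $r_\tau(V_l) \neq 0$. Thus some weight $(\mu_a)$ of $V_l$ satisfies $(\beta_{\bm w} + \sum_{\bm a} w_a\mu_a,\xi) \geq 0$. Letting $l \to \infty$ gives
\begin{equation}\label{eq:max}
\sum_{\bm a} \max_{u \in W_a} (w_au\kappa_a,\xi) \geq 0 .
\end{equation}

First take $\kappa_0 = (w_0')^{-1}\alpha$ with $\alpha \in \Delta \cup (-\Theta')$, and all the other $\kappa_a$ equal to zero. As $W_0$ is trivial,~\eqref{eq:max} says that $w_0'w_0^{-1}\xi$ is dominant and orthogonal to $\Theta'$. So it equals $\xi$, whence $w_0' \in W_\Theta w_0$ and $\Theta' \sse \Theta$.

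Next take $\kappa_0 = -(w_0')^{-1}\xi$ and $\kappa_a = (w_a')^{-1}\xi$, for one pole $a \neq 0$. Then~\eqref{eq:max} gives $u \in W_a$ such that $(w_au(w_a')^{-1}\xi,\xi) \geq (\xi,\xi)$. By Cauchy--Schwarz $w_au(w_a')^{-1}$ fixes $\xi$, so that $w_a' \in W_\Theta w_aW_a$.

(2) By (1) we may take $\bm w = \bm w'$. List the roots of $\Phi_\Theta^+ \sm \Phi_{\Theta'}$ with multiplicities $m_{\bm w}$, and let $\theta$ be the sum of the list. Evaluate $r_{\tau'} \leq r_\tau$ on the characters $\mu + lw_0^{-1}\theta$ at the pole $0$. Since $\theta \in \mb Z\Theta$, the right-hand side is constant in $l$. So $\wp_{\tau'}(\beta_{\bm w} + w_0\mu + l\theta)$ is bounded.

Suppose that the list satisfied a nontrivial integer relation $(c_i)$ modulo $\mb C\Theta'$. Then the coefficients $(l + tc_i)$, for $|t| \leq l/\max|c_i|$, would give unboundedly many partitions of $l\theta$, a contradiction. So the list has at most $|\Theta \sm \Theta'|$ entries. It therefore consists of the simple roots in $\Theta \sm \Theta'$, each with multiplicity one. None of these has a neighbour in $\Theta$, because the sum of the two would be on the list. \qed

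\subsection{Proof of Lem.~\ref{lem:domain}}\label{proof:domain}

We check that $X/G$ is very good in the sense of~\cite{BD}: for $j \geq 1$, the locus where the stabilizer has dimension $j$ has codimension greater than $j$.

Let $L' \subsetneq G$ be a Levi subgroup with centre of dimension $z$, and put $d' = |\Phi_{L'}^+|$. Then $d - d' \geq z$. The inequality is strict if $G$ has rank at least two, by counting the highest root along with the simple ones. In rank one, (H2) gives $-\chi \geq 2$. So in all cases
\begin{equation}\label{eq:count}
-\chi \cdot (d - d') > z .
\end{equation}

In Case I the charts cover $X$. The Lie algebra of a positive-dimensional stabilizer in $Y$ is the centre of some $\mf l'$. Its fixed locus has codimension at least $-\chi \cdot (d - d')$, and~\eqref{eq:count} concludes.

In Case II there is a smooth equivariant map $X \to \mc B^{2-\chi}$, where $\mc B$ is the flag variety. It suffices to show that the pairs formed by a point of $\mc B^{2-\chi}$ and a nonzero $\xi \in \mf g$ which fixes it have dimension less than $(2-\chi)d$. Let $L'$ be the centralizer of the semisimple part of $\xi$, and let $e \leq d'$ be the dimension of the Springer fibre of $\xi$. By Steinberg's formula $\dim G.\xi = 2d - 2e$~\cite{St}, the decomposition class of $\xi$ has dimension $2d - 2e + z$. There are finitely many classes, so we need $z < -\chi \cdot (d-e)$. This follows from~\eqref{eq:count} if $L' \neq G$, and from $e < d$ if $\xi$ is nilpotent.

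It follows that the zero fibre of the moment map $T^*X \to \mf g^\vee$ is a complete intersection, all of whose components dominate $X$. Its structure sheaf is therefore torsion-free over $\mc O_X$. Since the symbols of a basis of $\mf g$ form a regular sequence, that sheaf is $\operatorname{gr}(\mc D/\mc D\mf g)$. Hence $\mc D/\mc D\mf g$ is torsion-free too. So $\bA = \Gamma(\mc D/\mc D\mf g)^G$ injects into the invariant sections over $G \times^T \{ \prod_I x_i \neq 0 \}$, and these form $D_\Delta$ (for $\gamma = 0$). \qed

\end{document}
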